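\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Gn}{\mathbf{G}^{(n)}}
\newcommand{\Graph}{\mathrm{Graph}}
\newcommand{\Set}{\mathrm{Set}}

\title[Random graphs of bounded clique-width]{Enumeration and scaling limit of random graphs of bounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix any $k\ge 2$. We prove that a uniform random graph of clique-width at most $k$, labeled or unlabeled, converges in the space of graphons to a Brownian cographon. We also prove that the number of such graphs with $n$ vertices is asymptotic to $c\,n^{-3/2}\gamma^n$, with an extra factor $n!$ in the labeled case. These results were known for $k=2$, that is, for cographs.

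The proof needs no unambiguous specification of the class. Its main step shows that the generating series of vertex-rooted prime graphs of clique-width at most $k$ diverges at its radius of convergence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Clique-width \cite{CO} is the standard way of expressing that a graph, possibly dense, is built along a tree. It is bounded on cographs, on distance-hereditary graphs and on graphs of bounded tree-width, and it underlies a general algorithmic theory \cite{CMR}. Let $\cG_k$ be the class of graphs of clique-width at most $k$. We answer two basic questions about $\cG_k$: how many graphs does it contain, and what does a typical one look like?

The second question is an instance of Janson's problem \cite{Jan} of finding the graphon limit of a uniform graph in a hereditary class. The class $\cG_2$ is that of cographs. Bassino, Bouvel, F\'eray, Gerin, Maazoun and Pierrot \cite{BBFGMP}, and independently Stufler \cite{Stu}, proved that a uniform cograph converges to a random graphon $\mathbf W^{1/2}$, the Brownian cographon. The authors of \cite{BBFGMP} expected its deformations $\mathbf W^p$ to be universal limits for small classes closed under substitution.

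Lenoir \cite{Len} turned this expectation into a criterion. For a set $\cP$ of prime graphs closed under relabeling, let $\cG_\cP$ be the class of graphs whose modular decomposition only uses prime graphs from $\cP$. Let $P$ be the exponential generating series of $\cP$ and $R_0$ its radius of convergence. He proved that a uniform labeled graph in $\cG_\cP$ converges to some $\mathbf W^p$ under his Condition (C), which can be written
\begin{equation}\tag{C}
R_0>0\qquad\text{and}\qquad (1+R_0)\bigl(1+P'(R_0)\bigr)>2 .
\end{equation}

The classes $\cG_k$ are the basic examples of small classes closed under substitution. We have $\cG_k=\cG_{\cP_k}$, where $\cP_k$ is the set of prime graphs of clique-width at most $k$. However, (C) concerns the series of $\cP_k$ at its singularity, and this series is unknown for every $k\ge3$. A graph may have many unrelated decompositions of width $k$, so that counting decompositions does not count graphs.

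\subsection{Main results}

Let $\Gn$ be a uniform random graph with $n$ vertices in $\cG_k$. We treat two models: uniform among labeled graphs, and uniform among unlabeled graphs. Constants may depend on $k$ and on the model.

\begin{thm}\label{thm:graphon}
For every $k\ge2$, in both models, $\Gn$ converges in distribution in the sense of graphons to the Brownian cographon $\mathbf W^{p}$, where $p=p_k\in(0,1)$ is given by \eqref{eq:p}.
\end{thm}

\begin{thm}\label{thm:count}
For every $k\ge2$ there are positive constants $c_k,\gamma_k,\tilde c_k,\tilde\gamma_k$ such that the numbers of labeled and unlabeled graphs with $n$ vertices and clique-width at most $k$ are asymptotic to
$$c_k\,n!\,n^{-3/2}\gamma_k^{\,n}\qquad\text{and}\qquad \tilde c_k\,n^{-3/2}\tilde\gamma_k^{\,n}$$
respectively. Both $\gamma_k$ and $\tilde\gamma_k$ are strictly increasing in $k$.
\end{thm}

In the labeled model, the reason behind both theorems is the following.

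\begin{thm}\label{thm:C}
Let $k\ge3$ and $\cP=\cP_k$. Then $0<R_0\le 1$ and $P'(R_0)=+\infty$. In particular, Condition \emph{(C)} holds.
\end{thm}

We also obtain a description of a typical graph. For a graph $H$, let $\beta(H)$ be the sum of $(|H'|-2)/2$ over the prime nodes $H'$ of its modular decomposition tree.

\begin{cor}\label{cor:typical}
Let $k\ge3$. In both models, with probability tending to one:
\begin{enumerate}
\item[(i)] $\Gn$ has clique-width exactly $k$;
\item[(ii)] every prime graph in its modular decomposition has $O(\log n)$ vertices;
\item[(iii)] its cliques and independent sets have size $o(n)$, and it can be turned into a cograph by changing $o(n^2)$ adjacencies.
\end{enumerate}
In the labeled model, the expected number of induced copies of any fixed $H\in\cG_k$ is $\Theta(n^{|H|-\beta(H)})$.
\end{cor}

Thus clique-width larger than two is typically caused by prime graphs of logarithmic size, and it is invisible at the macroscopic scale.

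\subsection{Discussion of earlier work}

To our knowledge, for $k\geq 3$ only exponential bounds on the size of $\cG_k$ were available (see \cite{ALR}), and no limit theorem was known. Graphs of clique-width at most $3$ can be recognized in polynomial time \cite{CHLRR}; no such algorithm is known for any $k\ge4$.

The classes previously shown to converge to a Brownian cographon come with an explicit description of their prime graphs or of their decomposition. This is the case for cographs, for the classes with few $P_4$'s of \cite{Len4}, and for the examples in \cite{Len}, where $\cP$ is finite or consists of paths. Given Theorem~\ref{thm:C}, the labeled limit and the labeled asymptotic formula follow from \cite{Len}. The unlabeled model is not treated there, and we give one proof for both models.

A bound on clique-width does not by itself force this behavior. Distance-hereditary graphs form a subclass of $\cG_3$ \cite{GR}, and a uniform connected one converges as a metric space to the Brownian tree \cite{BBFGP}. Our proof uses the closure of $\cG_k$ under all the operations defining clique-width. It expresses the constants through convergent series indexed by $\cP_k$, but we do not compute them numerically.

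\subsection{Proof strategy}

Suppose that the series of vertex-rooted prime graphs converges at some point. We show that it converges slightly beyond that point, in three steps.

First, we bound the series of colored graphs that can occur inside a decomposition. A few additional vertices record the colors and make the graph prime, without exceeding width $k$.

Second, we bound the series of \emph{segments}, which are differences between two nested pieces of a decomposition. A segment has a hole, which we fill with a graph of bounded size. The main point is that this graph can be located, up to boundedly many choices, from just one of its vertices.

Third, every segment splits into boundedly many segments of at most half its size. This turns convergence of their series into exponential decay of its terms. All three steps give only upper bounds, so it does not matter that decompositions are not unique.

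The third step is a finite-size criterion in the spirit of arguments for percolation and lattice trees \cite{AN,Mad}. The vertices added in the first step form a chain in the sense of \cite{CKOS}. Section~\ref{sec:marked} is a version of the computation of \cite{Len} that allows automorphisms, which we handle as \cite{BBFGMP} does for unlabeled cographs.

\subsection{Outline of the paper}

\begin{itemize}
\item Sections~\ref{sec:cw} and~\ref{sec:graphons} contain the background on decompositions and on graphons.
\item Section~\ref{sec:key} proves the key estimate on prime graphs, Theorem~\ref{thm:key}.
\item Sections~\ref{sec:enum} and~\ref{sec:marked} analyze the generating series of $\cG_k$, first without and then with marked vertices.
\item Section~\ref{sec:main} deduces the results stated above.
\end{itemize}

\section{Background on modular decomposition and clique-width}\label{sec:cw}

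\subsection{Modular decomposition}

Graphs are finite, simple and nonempty, and $N(v)$ is the set of neighbors of $v$. A vertex \emph{distinguishes} two other vertices if it is adjacent to exactly one of them. A \emph{module} is a vertex set $M$ such that no vertex outside $M$ distinguishes two vertices of $M$. A graph is \emph{prime} if it has at least three vertices and its only module with at least two vertices is the whole vertex set. Prime graphs are connected, and the path $P_4$ is prime.

The \emph{substitution} $H[G_1,\dots,G_m]$ replaces the $i$-th vertex of $H$ by a module inducing $G_i$. We write $\oplus$ for $H$ complete and $\ominus$ for $H$ edgeless. For $\odot\in\{\oplus,\ominus\}$, a graph is \emph{$\odot$-indecomposable} if it is not of the form $\odot[G_1,G_2]$.

\begin{thm}[Gallai \cite{Gal}]\label{thm:gallai}
Every graph with at least two vertices has exactly one of the following forms, and has it in a unique way up to the order of the $G_i$: either $\odot[G_1,\dots,G_m]$ with $\odot\in\{\oplus,\ominus\}$, $m\ge2$ and all $G_i$ $\odot$-indecomposable, or $H[G_1,\dots,G_m]$ with $H$ prime.
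\end{thm}

Iterating gives the \emph{modular decomposition tree}. By uniqueness, automorphisms of the graph act on this tree.

\subsection{Clique-width}

A \emph{$k$-graph} is a graph whose vertices have colors in $[k]=\{1,\dots,k\}$. Adjacent vertices may share a color, and colors may be unused. There are three operations on $k$-graphs:
\begin{itemize}
\item disjoint \emph{union};
\item for $i\ne j$, the \emph{link} $\eta_{ij}$, which adds all missing edges between colors $i$ and $j$;
\item for $i\ne j$, the \emph{recoloring} $i\to j$, which gives color $j$ to all vertices of color $i$.
\end{itemize}
A $k$-graph is \emph{constructible} if it can be obtained from single vertices by these operations. A graph has \emph{clique-width at most $k$} if it has a constructible coloring.

A construction is described by an \emph{expression}: a rooted tree whose leaves are colored vertices and whose other nodes are operations. Each node $t$ has a value $A_t$, which is a $k$-graph with vertex set $V_t$. ``Above $t$'' refers to the strict ancestors of $t$. We constantly use the following observation.

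\begin{quote}
The operations above $t$ see a vertex of $V_t$ only through its color in $A_t$. That color determines its later colors and its neighbors outside $V_t$. Between two colors of $A_t$, either all pairs of vertices are linked above $t$ or none is. No pair within one color is linked above $t$.
\end{quote}

An expression is \emph{irredundant} if, whenever $\eta_{ij}$ is applied, there is no edge yet between colors $i$ and $j$. The following facts are standard \cite{CO}.

\begin{lem}\label{lem:basic}
Let $k\ge2$.
\begin{enumerate}
\item[(i)] Constructibility is preserved by taking induced subgraphs and by permuting colors.
\item[(ii)] $\cG_k=\cG_{\cP_k}$, and $\cG_k$ contains at most $C^n$ unlabeled graphs of size $n$.
\item[(iii)] Every constructible $k$-graph has an irredundant expression.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), delete leaves or rename colors throughout the expression.

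For (ii), $\cG_k$ is hereditary and contains complete and edgeless graphs. It is closed under substitution, since a leaf can be replaced by an expression followed by recolorings to a single color. An expression with $n$ leaves has $n-1$ unions, and a run of unary operations has one of boundedly many effects. This gives the bound.

For (iii), suppose that a link meets an existing edge. Then it creates again every edge created by the earlier link responsible for that edge. The earlier link can be deleted, and we repeat.
\end{proof}

\begin{dfn}
A $k$-graph is \emph{reduced} if every monochromatic module with at least two vertices is the whole vertex set. Let $\cR$ be the class of reduced constructible $k$-graphs.

In an expression, a nonempty set $L\subseteq V_t$ is \emph{isolated at $t$} if $A_t$ has no edge between $L$ and $V_t\setminus L$.
\end{dfn}

\begin{lem}\label{lem:isolated}
Consider an expression of a prime graph $G$, and let $L$ be isolated at $t$. Color $G[L]$ as in $A_t$. Then vertices of $L$ with the same color have the same neighbors in $G$ outside $L$, and $G[L]\in\cR$.
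\end{lem}

\begin{proof}
All edges leaving $L$ are created above $t$, which gives the first claim. The $k$-graph $G[L]$ is obtained from $A_t[L]$ by links, so it is constructible. By the first claim its monochromatic modules are modules of $G$, so it is reduced.
\end{proof}

\subsection{The parts of an expression}

Fix an irredundant expression of a prime graph $G$ with vertex set $V$. The \emph{parts at $t$} are the classes of the equivalence relation on $V_t$ generated by ``having the same color in $A_t$'' and ``being adjacent in $A_t$''. There are at most $k$ of them, and they are isolated at $t$. A \emph{part} is a set that is a part at some node.

\begin{lem}\label{lem:parts}
\begin{enumerate}
\item[(i)] Singletons and $V$ are parts, and any two parts are nested or disjoint. If $X\subsetneq Y$ are parts at $t$ and $s$, then $s$ is above $t$. A part with at least two vertices is the disjoint union of its maximal proper subparts, called its \emph{children}, and it has at most $2k$ of them.
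\item[(ii)] Let $X$ be a part at $t$ and $I$ its set of colors in $A_t$. There is a connected graph $\Gamma$ on $I$ such that, if $ij$ is an edge of $\Gamma$, the colors $i$ and $j$ of $A_t$ are not linked above $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Each part at a node is contained in a part at its parent, and $G$ is connected. This gives the first two sentences of (i). If $s$ is the lowest node at which $Y$ is a part, the children of $Y$ are parts at the one or two nodes immediately below $s$.

For (ii), let $ij$ be an edge of $\Gamma$ when $A_t$ has an edge between colors $i$ and $j$. Then $\Gamma$ is connected because $X$ is a part, and the claim follows from irredundancy.
\end{proof}

\section{Background on graphons}\label{sec:graphons}

A graphon is a symmetric measurable function $[0,1]^2\to[0,1]$, considered up to cut distance zero, and a graph is identified with its rescaled adjacency matrix; see \cite{Lov}. To define the \emph{Brownian cographon} $\mathbf W^p$, give the local minima of a Brownian excursion independent signs, equal to $\oplus$ with probability $p$ and to $\ominus$ otherwise. Set $\mathbf W^p(x,y)=1$ if the minimum of the excursion between $x$ and $y$ has sign $\oplus$, and $\mathbf W^p(x,y)=0$ otherwise.

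A \emph{signed tree} $\tau$ is a rooted non-plane binary tree with distinctly labeled leaves and with a sign on each internal node. The graph $\Graph(\tau)$ has the leaves as vertices, two of them being adjacent when their first common ancestor has sign $\oplus$. If $\tau$ has $i$ signs $\oplus$ and $j$ signs $\ominus$, put $\pi_p(\tau)=p^i(1-p)^j$.

There are $(2\ell-3)!!$ binary trees with leaf set $[\ell]$. Hence $\pi_p(\tau)/(2\ell-3)!!$ is a probability distribution on signed trees with this leaf set. Let $\mathbf b^p_\ell$ have this distribution. The following criterion combines \cite[Theorem 3.1]{DJ} with the description of the samples of $\mathbf W^p$ in \cite{BBFGMP}; see also \cite[Section 3]{Len}.

\begin{thm}\label{thm:criterion}
Let $\mathbf H^{(n)}$ be a random graph with $n$ vertices. Suppose that for every $\ell\ge2$, the subgraph induced by a uniform $\ell$-tuple of distinct vertices converges in distribution to $\Graph(\mathbf b_\ell^p)$. Then $\mathbf H^{(n)}$ converges in distribution to $\mathbf W^p$.
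\end{thm}

\section{Prime graphs in $\cG_k$: the key estimate}\label{sec:key}

In this section $k\ge3$. ``Bounded'' means bounded in terms of $k$.

\subsection{Weights}

A \emph{class} is a family of structures on finite nonempty vertex sets, closed under renaming vertices, with finitely many structures on each vertex set. For a class $\cF$, we write $\cF_n$ for its structures of size $n$, $\cF^\bullet$ for its structures with a distinguished vertex, and $\Set(\cF)$ for the possibly empty sets of its structures on disjoint vertex sets. The product $\cF\cdot\cF'$ consists of ordered pairs on disjoint vertex sets.

We define a \emph{weight} $\|\cF\|\in[0,\infty]$ in one of two ways.
\begin{itemize}
\item \emph{Labeled weights.} Fix $y>0$. Then $\|\cF\|$ is the exponential generating series of $\cF$ evaluated at $y$.
\item \emph{Unlabeled weights.} Fix a countable set $\Omega$ of decorations with masses in $(0,\theta]$, where $\theta<1$, and with total mass $y\in(0,\infty)$. Decorate each vertex by an element of $\Omega$, and give the decorated structure the product of the masses. Then $\|\cF\|$ is the total mass of the isomorphism classes of decorated structures.
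\end{itemize}
In both cases the following rules hold.
\begin{enumerate}
\item[(W1)] The weight is additive, and multiplicative on products. A single vertex has weight $y$, and $\|\cF_n\|<\infty$ for all $n$.
\item[(W2)] Let $\phi:\cF\to\cF'$ preserve vertex sets and commute with renaming. If $\phi$ is onto, then $\|\cF'\|\le\|\cF\|$. If $\phi$ is at most $C$-to-one, then $\|\cF\|\le C\|\cF'\|$.
\item[(W3)] If $\|\cF\|<\infty$, then $\|\Set(\cF)\|<\infty$.
\end{enumerate}
Indeed, for unlabeled weights, the map induced by $\phi$ on isomorphism classes of decorated structures is again onto, respectively at most $C$-to-one. In (W3) the weight is $\exp\|\cF\|$ in the labeled case. In the unlabeled case it is a product $\prod(1-m)^{-1}$ over masses $m\le\theta$, hence at most $\exp(\|\cF\|/(1-\theta))$. Note that (W2) gives $\|\cF\|\le\|\cF^\bullet\|$.

\begin{thm}\label{thm:key}
Let $k\ge3$ and $\cP=\cP_k$. For either kind of weights, if $\|\cP^\bullet\|<\infty$, then there is $u>1$ such that $\sum_n u^n\|\cP_n\|<\infty$.
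\end{thm}

Here $\cP_n$ denotes the graphs of size $n$ in $\cP$. For the rest of the section we assume $\|\cP^\bullet\|<\infty$.

\subsection{Removing the colors}

\begin{prop}\label{prop:R}
We have $\|\cR^\bullet\|<\infty$.
\end{prop}

\begin{proof}
Let $\cQ_m$ consist of the members of $\cR$ that use exactly $m$ colors. A member of $\cQ_1$ is prime or has at most two vertices, so $\|\cQ_1^\bullet\|<\infty$.

\emph{Step 1: fewer than $k$ colors.} Let $A\in\cQ_m$ with $2\le m\le k-1$. Call $1$ and $2$ the two smallest colors in use, $A_1$ and $A_2$ their vertex sets, and $*$ the smallest unused color. Build $A^+$ as follows:
\begin{enumerate}
\item add $v_0$ with color $*$, link $*$ to $1$, and recolor $2\to1$;
\item add $v_1$ with color $2$, link $2$ to $*$, and recolor $*\to1$;
\item add $v_2$ with color $*$, link $*$ to $2$, and recolor $2\to1$;
\item add $v_3$ with color $2$, link $2$ to all other colors except $*$, and recolor $2\to1$, $*\to1$.
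\end{enumerate}
Then $A^+$ is constructible and uses $m-1$ colors. The new edges are those from $v_0$ to $A_1$, the path $v_0v_1v_2$, and those from $v_3$ to every vertex except $v_2$.

We claim that $A^+$ is reduced. Let $M$ be a monochromatic module with $|M|\ge2$. If $M\subseteq V(A)$, then $M$ cannot meet both $A_1$ and $A_2$, because of $v_0$. So $M$ is a monochromatic module of $A$, which is impossible since $A$ is reduced and $m\ge2$.

Hence $M$ contains some $v_i$. List the vertices with $V(A)$ first and then $v_0,\dots,v_3$. For $i\le2$, the vertex $v_{i+1}$ distinguishes $v_i$ from every earlier vertex. So the last vertex of $M$ is $v_3$. Comparing the other vertices of $M$ with $v_3$ gives
\begin{gather*}
v_0\in M\ \Rightarrow\ A_2\subseteq M,\qquad M\cap V(A)\neq\varnothing\ \Rightarrow\ v_1\in M,\\
v_1\in M\ \Rightarrow\ v_2\in M,\qquad v_2\in M\ \Rightarrow\ V(A)\cup\{v_0\}\subseteq M .
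\end{gather*}
One of these hypotheses holds, so $M$ is the whole vertex set. Thus $A^+\in\cQ_{m-1}$.

The construction can be undone. The vertex $v_3$ is the only one with exactly one non-neighbor, and that non-neighbor is $v_2$. Then $v_1$ is the neighbor of $v_2$, and $v_0$ is the neighbor of $v_1$ other than $v_2,v_3$. Finally $A_1=N(v_0)\cap V(A)$. Only the name of the color $2$ is lost. By (W1) and (W2),
$$y^4\|\cQ_m^\bullet\|\le k\,\|\cQ_{m-1}^\bullet\| .$$
So $\cQ=\cQ_1\cup\dots\cup\cQ_{k-1}$ satisfies $\|\cQ^\bullet\|<\infty$.

\emph{Step 2: all $k$ colors.} For a set $\Pi$ of pairs of colors, let $\cW_\Pi$ be the class of $k$-graphs obtained from members of $\cQ$ by unions and by links $\eta_e$ with $e\in\Pi$. No recoloring is allowed here, so a link $\eta_e$ below another $\eta_e$ can be deleted. Hence every member of $\cW_\Pi$ is a disjoint union of members of
$$\cF=\cQ\cup\bigcup_{e\in\Pi}\eta_e\bigl(\cW_{\Pi\setminus\{e\}}\bigr).$$
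Therefore $\|\cW_\Pi^\bullet\|\le\|\cF^\bullet\|\,\|\Set(\cF)\|$, which is finite by induction on $|\Pi|$.

Now take an expression of a member of $\cR$. A monochromatic module of $A_t$ remains one in the final value, so every $A_t$ is reduced. If $t$ is a leaf or a recoloring, then $A_t$ misses a color, so $A_t\in\cQ$. Cutting the expression at the highest such nodes shows that $\cR\subseteq\cW_\Pi$, where $\Pi$ is the set of all pairs.
\end{proof}

\subsection{Segments}

\begin{dfn}
Let $G\in\cP$ have vertex set $V$, and fix an irredundant expression of $G$. A \emph{segment} is a set $B=Y\setminus X$, where $Y$ is a part and $X\subsetneq Y$ is a part or is empty. We call $X$ the \emph{hole}.

Put $q=k2^k$. A \emph{profile} of $B$ is a coloring of $G[B]$ with colors in $[q]$ in which two vertices have the same color if and only if they have the same neighbors in $V\setminus B$. Let $\cS$ be the class of all profiles of segments, over all $G\in\cP$ and all irredundant expressions.
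\end{dfn}

Every segment has a profile. Indeed, by Lemma~\ref{lem:isolated}, a vertex of $B$ has at most $k$ possible neighborhoods in $V\setminus Y$ and at most $2^k$ in $X$.

\begin{lem}\label{lem:glue}
Let $r$ be bounded and let $\cF^1,\dots,\cF^r$ be classes of $q$-graphs. Consider the segments $B=B_1\sqcup\dots\sqcup B_r$ such that each $G[B_i]$ has a coloring that belongs to $\cF^i$ and in which vertices of the same color have the same neighbors outside $B_i$. The profiles of these segments have weight at most $C\prod_i\|\cF^i\|$, with $C$ bounded.
\end{lem}

\begin{proof}
For $i\ne j$, a color class of $B_i$ and a color class of $B_j$ are joined by all possible edges or by none. Each color class of $B_i$ lies in one color class of any profile of $B$. So a profile is determined by the $r$ colored graphs and by one of boundedly many choices of these data. Apply (W1) and (W2).
\end{proof}

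\begin{lem}\label{lem:split}
A segment of size $n\ge2$ is a disjoint union of at most $4k+1$ segments, each of size at most $n/2$.
\end{lem}

\begin{proof}
First let $W$ be a part with $n/2<|W|\le n$, and let $Z\subseteq W$ be a minimal part with $|Z|>n/2$. Then $W\setminus Z$ and the children of $Z$ split $W$ into at most $2k+1$ segments of size at most $n/2$. (Empty sets are discarded.) This settles the case of an empty hole.

Now let $B=Y\setminus X$ with $X\ne\varnothing$. Let $Z$ be the minimal part with $X\subseteq Z\subseteq Y$ and $|Z\setminus X|>n/2$, and let $Z_1$ be its child containing $X$. Then $B$ is the union of $Y\setminus Z$, of $Z_1\setminus X$, and of the other children of $Z$. The first two sets have size at most $n/2$. At most one of the other children is larger than $n/2$, and we split it as in the first paragraph.
\end{proof}

\subsection{Filling the hole}

A nonempty hole is \emph{light} if it is a part at some node $t$ and uses at most $k-1$ colors in $A_t$.

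\begin{prop}\label{prop:light}
The profiles of segments with a light hole have finite weight.
\end{prop}

\begin{proof}
Let $B=Y\setminus X$, where $Y$ is a part at $s$, and $X$ is a part at $t$ with color set $I$, $|I|\le k-1$. Let $\Gamma$ be given by Lemma~\ref{lem:parts}(ii). Call two colors of $I$ \emph{equivalent} if their vertices have the same neighbors in $V\setminus X$; this makes sense by Lemma~\ref{lem:isolated}. Choose a subtree $J$ of $\Gamma$ that meets every equivalence class and has as few vertices as possible.

\emph{Step 1: a replacement for $X$.} If $|J|=1$, then $X$ is a module of $G$, hence a single vertex. In this case put $H=X$ and $\widehat G=G$, and go to Step~3.

Otherwise root $J$ at any color $r$. Call a color of $J$ \emph{internal} if it has a child, and \emph{terminal} otherwise. By minimality, no two terminal colors are equivalent. Define a $k$-graph $H$ with color classes $H_i$, $i\in J$, as follows:
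\begin{itemize}
\item if $i$ is terminal, $H_i$ is a single vertex;
\item if $i$ is internal, $H_i$ is a path $a_ib_ic_id_i$, and $d_i$ is adjacent to all of $H_j$ for each child $j$ of $i$;
\item there are no other edges.
\end{itemize}

To see that $H$ is constructible, take a color $*\notin I$. Since $k\ge3$, we can build the path $H_i$ with $d_i$ colored $*$ and the other vertices colored $i$. (With a third color $o$, give $a_i,b_i,c_i$ the colors $i,*,o$ and link them along the path. Recolor $*\to i$, add $d_i$ with color $*$, link it to $o$, and recolor $o\to i$.) Take the union with the graphs already built for the subtrees of the children of $i$. Link $*$ to each child of $i$, and recolor $*\to i$. Proceeding from the terminal colors to the root, we obtain $H$.

Replace the subexpression at $t$ by an expression of the disjoint union of $A_t[V_t\setminus X]$ and $H$. Let $\widehat G$ be the graph given by the new expression. It agrees with $G$ on $V\setminus X$. A vertex of $H_i$ has the same neighbors in $V\setminus X$ as the vertices of color $i$ in $X$. Since $J$ meets every equivalence class,
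\begin{equation}\label{eq:rep}
\text{for each $x\in X$, some vertex of $H$ has the same neighbors as $x$ in $V\setminus X$.}
\end{equation}
The operations above $t$ may add all edges between some classes $H_i$ and $H_j$. By the choice of $\Gamma$, this never happens when $i$ and $j$ are adjacent in $J$. So $\widehat G$ has the following property for every internal $i$.
\begin{enumerate}
\item[$(\star)$] The set $H_i$ induces the path $a_ib_ic_id_i$. If $j$ is a child of $i$, each vertex of $H_j$ has $d_i$ as its only neighbor in $H_i$. Every other vertex outside $H_i$ is adjacent to all or none of $H_i$.
\end{enumerate}

\emph{Step 2: $\widehat G$ is prime.} Let $M$ be a module of $\widehat G$ with $|M|\ge2$. If $M$ avoids $H$, then by \eqref{eq:rep} it is a nontrivial module of $G$, which is impossible. So $M$ meets $H$. We make two observations.

(a) \emph{If $M$ meets $H_i$ and $i$ is internal, then $M$ contains $H_i$, and also $H_j$ for every descendant $j$ of $i$.} Suppose that $M\cap H_i=\{v\}$, and take $v'\in M\setminus H_i$. Then $v$ and $v'$ have the same neighbors in $H_i\setminus\{v\}$. By $(\star)$, the neighbors of $v'$ in this set are all of it, none of it, or $d_i$ alone. No vertex $v$ of the path has such a neighborhood. So $|M\cap H_i|\ge2$, and $H_i\subseteq M$ because $P_4$ is prime. For each child $j$, the vertices of $H_j$ distinguish $a_i$ from $d_i$, so they lie in $M$. We conclude by induction.

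(b) \emph{If $M$ meets $H_j$ and $j$ has parent $i$, then $M$ meets $H_i$.} Otherwise every vertex of $M$ has $d_i$ as its only neighbor in $H_i$. By $(\star)$, $M$ lies in the classes of the children of $i$. By (a), it then meets no internal class. So $M$ contains the vertices of two terminal colors. These are distinguished by a vertex of $V\setminus X$, which is not in $M$, a contradiction.

By (b), $M$ meets $H_r$, and by (a) it contains $H$. By \eqref{eq:rep}, the set $(M\setminus H)\cup X$ is a module of $G$. It has at least two vertices, so it equals $V$. Hence $M$ is the whole vertex set of $\widehat G$.

\emph{Step 3: encoding the segment.} The set $B\cup H$ is isolated at $s$ in the new expression. Indeed, an edge at $s$ leaving it would give an edge at $s$ leaving $Y$ in the old expression. By Lemma~\ref{lem:isolated}, the graph $A=\widehat G[B\cup H]$, with the colors at $s$, belongs to $\cR$.

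We have $A[B]=G[B]$ as graphs. Two vertices of $B$ with the same color in $A$ have the same neighbors in $V\setminus Y$. If they also have the same neighbors in $H$, then by \eqref{eq:rep} they have the same neighbors in $X$. So each profile of $B$ is obtained from $(A,H)$ by deleting $H$ and applying one of boundedly many rules, which compute the new color of a vertex from its color and its neighbors in $H$.

We regard $H$ as a list of at most $h=4k$ vertices. It is ordered by a fixed rule depending on the rooted tree $J$, and it starts with $a_r$ when $|J|\ge2$. Let $\cH$ be the class of all pairs $(A,H)$ that arise. By (W1) and (W2), the weight we want to bound is at most $C\max(1,y^{-h})\|\cH\|$.

\emph{Step 4: locating $H$.} By Proposition~\ref{prop:R} and (W2), it remains to show that $A$ and the first vertex of $H$ leave boundedly many possibilities for $H$. There are boundedly many rooted trees $J$, so fix one. We may assume $|J|\ge2$.

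Neighborhoods are now taken in $A$. Two vertices $v,v'$ of the same class $H_i$ have the same neighbors outside $H$, so
\begin{equation}\label{eq:twins}
|N(v)\triangle N(v')|\le h .
\end{equation}
Let $Z$ be the set of all vertices $v$ of $A$ with $|N(v)\triangle N(a_r)|\le h$. Put $Z_1=Z\cap N(a_r)$ and $Z_0=Z\setminus Z_1$. These sets depend only on $(A,a_r)$. A vertex of $Z_0$ has at most $h$ non-neighbors in $Z_1$, and a vertex of $Z_1$ has at most $h$ neighbors in $Z_0$. Counting pairs gives
$$|Z_0||Z_1|\le h(|Z_0|+|Z_1|),\qquad\text{so}\qquad\min(|Z_0|,|Z_1|)\le2h .$$
Since $b_r\in Z_1$ and $c_r\in Z_0$, one of these two vertices, specified by $(A,a_r)$, has at most $2h$ possible positions. Next,
$$c_r\in N(a_r)\triangle N(b_r),\qquad d_r\in N(a_r)\triangle N(c_r),\qquad b_r\in N(a_r)\triangle N(d_r).$$
By \eqref{eq:twins}, each remaining vertex of $H_r$ has in turn at most $h$ possible positions. Finally $H_j\subseteq N(a_i)\triangle N(d_i)$ whenever $j$ is a child of $i$. Going down $J$, each further vertex of $H$ has at most $h$ possible positions.
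\end{proof}

\begin{prop}\label{prop:S}
We have $\|\cS\|<\infty$.
\end{prop}

\begin{proof}
Segments with an empty hole are handled by Lemma~\ref{lem:isolated}, Lemma~\ref{lem:glue} with $r=1$, and Proposition~\ref{prop:R}. Light holes are handled by Proposition~\ref{prop:light}.

In the remaining case $B=Y\setminus X$, where $Y$ is a part at $s$ and $X$ is a part at $t$ using all $k$ colors. In particular $X=V_t$. Let $t'$ be the first recoloring node above $t$ on the path to $s$, or $t'=s$ if there is none. At every node from $t$ to $t'$, each vertex shares its color with a vertex of $X$. So $V_{t'}$ is a single part at $t'$, and $V_{t'}\subseteq Y$. Either $V_{t'}=Y$, or $t'$ is a recoloring and $Y\setminus V_{t'}$ is a segment with a light hole.

By irredundancy, each pair of colors is linked at most once on the path from $t$ to $t'$. So the unions on this path form at most $\binom k2+1$ uninterrupted runs. The vertices brought in by one run form a set that is isolated at the last node of the run. Thus $B$ is the disjoint union of at most $\binom k2+1$ isolated sets and at most one segment with a light hole. Lemmas~\ref{lem:isolated} and~\ref{lem:glue}, with Propositions~\ref{prop:R} and~\ref{prop:light}, give a finite weight.
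\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}

Put $s_n=\|\cS_n\|$, $\Sigma=\sum_n s_n<\infty$ and $d=4k+1$. By Lemmas~\ref{lem:glue} and~\ref{lem:split}, for $n\ge2$,
\begin{equation}\label{eq:rec}
s_n\le C\sum_{r=2}^{d}\ \sum_{\substack{n_1+\dots+n_r=n\\ 1\le n_i\le n/2}}s_{n_1}\cdots s_{n_r}.
\end{equation}
In each term, at least two of the $n_i$ are at least $n/(2d)$.

Let $C'=Cd^3(\Sigma+2)^d$, and choose $\varepsilon\in(0,1)$ with $C'\varepsilon\le1/2$. Choose $n_0\ge1$ with $\sum_{n>n_0}s_n<\varepsilon/2$. Then choose $u>1$ so close to $1$ that
$$\sum_{n\le n_0}s_nu^n\le\Sigma+1\qquad\text{and}\qquad\sum_{n_0<n\le2dn_0}s_nu^n\le\varepsilon/2 .$$
We show by induction on $m$ that $\theta_m=\sum_{n_0<n\le m}s_nu^n$ is at most $\varepsilon$. This is clear for $m\le2dn_0$. For larger $m$, apply \eqref{eq:rec} to each $n$ with $2dn_0<n\le m$. All the $n_i$ are at most $m-1$, and two of them exceed $n_0$. Therefore
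$$\theta_m\le\frac\varepsilon2+C\sum_{r=2}^d\binom r2\theta_{m-1}^2(\Sigma+1+\theta_{m-1})^{r-2}\le\frac\varepsilon2+C'\varepsilon^2\le\varepsilon .$$
Hence $\sum_n s_nu^n<\infty$. The whole vertex set of a prime graph is a segment, so $\|\cP_n\|\le s_n$. This proves the theorem.\qed

\section{Graphs in $\cG_k$: enumerative results}\label{sec:enum}

From now on $k\ge2$ and $\cP=\cP_k$. For $k=2$ the set $\cP$ is empty, and the conclusion of Theorem~\ref{thm:key} holds trivially.

\subsection{Exact enumeration}

A \emph{symmetry} is a pair $(G,\sigma)$, where $G$ is a labeled graph and $\sigma$ is an automorphism of $G$. In the labeled model we only allow $\sigma=\mathrm{id}$, and in the unlabeled model we allow every $\sigma$. An unlabeled graph of size $n$ corresponds to exactly $n!$ symmetries. So in both models $\Gn$ is the graph of a uniform symmetry of size $n$.

Let $T(z)$ be the exponential generating series of the symmetries of graphs in $\cG_k$. In the unlabeled model, this is the ordinary generating series of unlabeled graphs. Let $U^\odot(z)$ be the same series for $\odot$-indecomposable graphs, and $N(z)$ the series for graphs that are both $\oplus$- and $\ominus$-indecomposable. Define
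$$F(y,z)=\sum_nF_n(y,z),\qquad F_n(y,z)=\frac1{n!}\sum_{(H,\sigma)}y^{c_1(\sigma)}\prod_{j\ge2}T(z^j)^{c_j(\sigma)} .$$
The last sum is over symmetries of graphs $H\in\cP$ of size $n$, and $c_j(\sigma)$ is the number of $j$-cycles of $\sigma$. In the labeled model $F(y,z)=P(y)$.

We use P\'olya's description of the symmetries of a composite structure \cite{BLL}. The automorphism permutes the components. A fixed component carries an arbitrary symmetry of its own, and a cycle of $j$ components contributes the series of one component evaluated at $z^j$.

\begin{prop}\label{prop:eq}
The series $U^\oplus$ and $U^\ominus$ are equal; call them $U$. Put $E(z)=1$ in the labeled model and $E(z)=\exp\bigl(\sum_{j\ge2}U(z^j)/j\bigr)$ in the unlabeled model. Then
\begin{equation}\label{eq:system}
1+T=Ee^{U},\qquad N=z+F(T,z),\qquad T+N=2U .
\end{equation}
Consequently $U=\Psi(z,U)$, where
$$\Psi(z,w)=z+F\bigl(E(z)e^w-1,z\bigr)+E(z)e^w-1-w$$
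has nonnegative coefficients.
\end{prop}

\begin{proof}
For each sign $\odot$, a graph in $\cG_k$ is in a unique way the $\odot$-composition of a nonempty set of $\odot$-indecomposable graphs in $\cG_k$. This gives the first equation with $U^\odot$ in place of $U$. That equation determines $U^\odot$ from $T$, so $U^\oplus=U^\ominus$. The second equation is the prime case of Theorem~\ref{thm:gallai}. The third holds because every graph is indecomposable for at least one sign.
\end{proof}

\subsection{Asymptotic enumeration}

Let $\rho$ be the radius of convergence of $T$. It is positive by Lemma~\ref{lem:basic}. It is also the radius of $U$, because $U\le T\le2U$ coefficientwise. On $[0,\rho)$ we have $e^U-1\le T\le2U$, so $U<2$. Hence $\rho$, $\kappa=U(\rho)$ and $K=T(\rho)$ are finite. In the unlabeled model the coefficients of $T$ are positive integers, so $\rho<1$.

\begin{lem}\label{lem:analytic}
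There is $u>1$ with $\sum_nu^nF_n(K,\rho)<\infty$. The series $F$ is analytic in a polydisc centered at the origin and containing $(K,\rho)$ in its interior. The same holds for $\Psi$ and $(\rho,\kappa)$.
\end{lem}

\begin{proof}
Differentiating $U=\Psi(z,U)$ gives $U'=\Psi_z+\Psi_wU'$, with $\Psi_z\ge1$. So on $[0,\rho)$,
\begin{equation}\label{eq:psiw}
\Psi_w(z,U(z))=T+(1+T)F_y(T,z)<1 .
\end{equation}
By monotone convergence, $F_y(K,\rho)<\infty$.

In the labeled model, use labeled weights with $y=K$. In the unlabeled model, use unlabeled weights whose decorations are the unlabeled graphs $G\in\cG_k$, with mass $\rho^{|G|}$. By P\'olya's theorem, in both cases
$$\|\cP_n\|=F_n(K,\rho),\qquad\|\cP^\bullet\|=K\,F_y(K,\rho)<\infty .$$
Theorem~\ref{thm:key} gives the first claim. In the labeled model it says that $P(uK)<\infty$, and the lemma follows.

In the unlabeled model, $T(x)/x$ is at least $1$ and uniformly continuous on $[0,\rho^{3/2}]$. So for $\rho'>\rho$ close enough to $\rho$, we have $T(\rho'^j)\le u^jT(\rho^j)$ for all $j\ge2$. Then $F_n(uK,\rho')\le u^nF_n(K,\rho)$, and $F(uK,\rho')<\infty$. The series $E$ has radius at least $\sqrt\rho>\rho$. The claim for $\Psi$ follows by composition.
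\end{proof}

A \emph{$\Delta$-domain} is a disc of radius larger than $\rho$, centered at $0$, from which a closed sector of half-angle less than $\pi/2$ around $[\rho,\infty)$ has been removed.

\begin{prop}\label{prop:sing}
We have
\begin{equation}\label{eq:crit}
(1+K)\bigl(1+F_y(K,\rho)\bigr)=2 .
\end{equation}
The series $T$ and $U$ extend analytically to a $\Delta$-domain. There is $a>0$ such that, as $z\to\rho$ in this domain,
$$T=K-a\sqrt{1-z/\rho}+O(1-z/\rho),\qquad U=\kappa-\frac a{1+K}\sqrt{1-z/\rho}+O(1-z/\rho).$$
\end{prop}

\begin{proof}
By \eqref{eq:psiw}, $\Psi_w(\rho,\kappa)\le1$. If the inequality were strict, Lemma~\ref{lem:analytic} and the implicit function theorem would extend $U$ analytically through $\rho$. This contradicts Pringsheim's theorem. So $\Psi_w(\rho,\kappa)=1$, which is \eqref{eq:crit}.

Thus $(\rho,\kappa)$ solves the system $\Psi=w$, $\Psi_w=1$ inside the domain of convergence of $\Psi$. Moreover $\Psi$ has nonnegative coefficients, $\Psi(0,0)=\Psi_w(0,0)=0$, $\Psi_{ww}>0$ at $(\rho,\kappa)$, and all coefficients of $U/z$ are positive. The smooth implicit-function theorem \cite[Theorem VII.3]{FS} gives the continuation and expansion of $U$. Those of $T$ follow from $T=Ee^U-1$.
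\end{proof}

By the transfer theorem \cite[Section VI.3]{FS},
\begin{equation}\label{eq:count}
[z^n]T\sim\frac a{2\sqrt\pi}\,n^{-3/2}\rho^{-n}.
\end{equation}

\section{Graphs in $\cG_k$: enumeration with a given induced subgraph}\label{sec:marked}

\begin{dfn}
Let $\tau$ be a signed tree. Consider a symmetry $(G,\sigma)$ in which distinct vertices are marked by the leaves of $\tau$. If $\tau$ is a single leaf, every such symmetry is called \emph{$\tau$-marked}.

Otherwise let $\odot$ be the sign of the root of $\tau$, and let $\tau_1,\tau_2$ be its two subtrees. Let $\mathfrak n$ be the first common ancestor of the marked vertices in the modular decomposition tree of $G$. The symmetry is \emph{$\tau$-marked} if:
\begin{itemize}
\item the marks of $\tau_1$ and those of $\tau_2$ lie in two children $G_1$ and $G_2$ of $\mathfrak n$, respectively;
\item each $G_i$ is invariant under $\sigma$ and, with the restriction of $\sigma$, is $\tau_i$-marked;
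\item all edges between $G_1$ and $G_2$ are present if $\odot=\oplus$, and none is if $\odot=\ominus$.
\end{itemize}
\end{dfn}

In a $\tau$-marked symmetry the marked vertices induce $\Graph(\tau)$, and a marking is of this type for at most one $\tau$. When $\tau$ is not a leaf, $\mathfrak n$ and all its ancestors are invariant under $\sigma$.

Let $T_\tau$, $U^\oplus_\tau$, $U^\ominus_\tau$, $N_\tau$ be the exponential generating series of $\tau$-marked symmetries in the four classes of Section~\ref{sec:enum}. Define $F^\oplus(y,z)$ like $F$, but distinguishing an ordered pair of adjacent fixed points of $\sigma$, which are not counted by $y$. Define $F^\ominus$ in the same way with two distinct non-adjacent fixed points. Then $F^\oplus+F^\ominus=F_{yy}$. Put
\begin{equation}\label{eq:p}
p=\frac{1+(1+K)^2F^\oplus(K,\rho)}{2+(1+K)^2F_{yy}(K,\rho)} .
\end{equation}
By Lemma~\ref{lem:analytic} all terms are finite, so $0<p<1$.

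\begin{prop}\label{prop:marked}
Let $\tau$ have $\ell$ leaves. Then $T_\tau$, $U_\tau^\oplus$ and $U_\tau^\ominus$ are analytic in a $\Delta$-domain, and as $z\to\rho$,
$$T_\tau\sim a\,2^{-\ell}\,\pi_p(\tau)\,(1-z/\rho)^{1/2-\ell},\qquad U^\oplus_\tau\sim U^\ominus_\tau\sim\frac{T_\tau}{1+K}.$$
\end{prop}

\begin{proof}
For $\ell=1$ the series are $zT'$ and $zU'$. The claim follows from Proposition~\ref{prop:sing} by singular differentiation \cite[Theorem VI.8]{FS}.

Let $\ell\ge2$, with $\odot,\tau_1,\tau_2$ as in the definition. For a sign $\circledast$, decompose the graph into its $\circledast$-indecomposable components. Either all the marks lie in one invariant component, or $\circledast=\odot$ and they lie in two invariant components. The other components form an arbitrary, possibly empty, symmetry. Hence
\begin{equation}\label{eq:m1}
T_\tau=(1+T)\Bigl(U^\circledast_\tau+\mathbf 1_{\circledast=\odot}\,U^\odot_{\tau_1}U^\odot_{\tau_2}\Bigr).
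\end{equation}
The same distinction at a prime root gives
$$N_\tau=F_y(T,z)\,T_\tau+F^\odot(T,z)\,T_{\tau_1}T_{\tau_2}.$$
As in \eqref{eq:system}, we also have $T_\tau+N_\tau=U_\tau^\oplus+U_\tau^\ominus$. Eliminating $N_\tau$, $U_\tau^\oplus$ and $U_\tau^\ominus$ gives
\begin{equation}\label{eq:m2}
D\,T_\tau=F^\odot(T,z)\,T_{\tau_1}T_{\tau_2}+U^\odot_{\tau_1}U^\odot_{\tau_2},\qquad D=\frac2{1+T}-1-F_y(T,z).
\end{equation}

By Lemma~\ref{lem:analytic}, the functions $F_y(T,z)$ and $F^\odot(T,z)$ are analytic in a small enough $\Delta$-domain. Also $1+T=Ee^U$ does not vanish. By \eqref{eq:crit} and Proposition~\ref{prop:sing},
$$D\sim\lambda a\sqrt{1-z/\rho},\qquad\lambda=\frac2{(1+K)^2}+F_{yy}(K,\rho).$$
Moreover $(1+T)D=1-\Psi_w(z,U(z))$. By \eqref{eq:psiw}, the series $\Psi_w(z,U(z))$ has positive coefficients in every degree $n\ge1$, and its value at $\rho$ is $1$. So $D$ has no zero in $|z|\le\rho$ other than $\rho$, and hence none in a small enough $\Delta$-domain.

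By induction, \eqref{eq:m2} shows that $T_\tau$ is analytic in a $\Delta$-domain and that
$$T_\tau\sim\frac{F^\odot(K,\rho)+(1+K)^{-2}}{\lambda}\cdot\frac{T_{\tau_1}T_{\tau_2}}{a\sqrt{1-z/\rho}} .$$
The first factor is $p$ if $\odot=\oplus$ and $1-p$ if $\odot=\ominus$. This is the announced estimate for $T_\tau$. Finally $U^\odot_{\tau_1}U^\odot_{\tau_2}=O(|1-z/\rho|^{1-\ell})$ is negligible compared with $T_\tau$, so \eqref{eq:m1} gives the estimates for $U^\oplus_\tau$ and $U^\ominus_\tau$.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We have $R_0>0$ by Lemma~\ref{lem:basic}. We have $R_0\le1$ because the $n!/2$ labeled paths of size $n\ge4$ belong to $\cP_3$. If $P'(R_0)$ were finite, Theorem~\ref{thm:key} with labeled weights and $y=R_0$ would give $P(uR_0)<\infty$ for some $u>1$. This contradicts the definition of $R_0$.
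\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The asymptotic formulas are \eqref{eq:count} in the two models.

For $k\ge3$ there is a graph of clique-width exactly $k$: take $P_4$ if $k=3$, and the $(k-1)\times(k-1)$ grid if $k\ge4$ \cite{GR}. Suppose that $\cG_{k-1}$ and $\cG_k$ had the same radius $\rho$. Then $K$ would be strictly larger for $\cG_k$, and $F_y(K,\rho)$ would be at least as large. So \eqref{eq:crit} could not hold for both classes. Hence the growth constants $1/\rho$ strictly increase.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphon}]
Take a uniform symmetry of size $n$ and mark a uniform $\ell$-tuple of distinct vertices. Let $\tau$ be a signed tree with leaf set $[\ell]$. By Proposition~\ref{prop:marked}, the transfer theorem and \eqref{eq:count}, the probability of being $\tau$-marked is
$$\frac{[z^n]T_\tau}{n(n-1)\cdots(n-\ell+1)\,[z^n]T}\ \longrightarrow\ \frac{2^{1-\ell}\sqrt\pi}{\Gamma(\ell-1/2)}\,\pi_p(\tau)=\frac{\pi_p(\tau)}{(2\ell-3)!!}.$$
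These finitely many events are disjoint, and their limiting probabilities add up to one. So the subgraph induced by the marked vertices converges in distribution to $\Graph(\mathbf b_\ell^p)$. Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:typical}]
Item (i) follows from Theorem~\ref{thm:count}.

For (ii), consider a graph whose decomposition has a prime node with at least $m$ children. It is obtained by substituting a graph whose root is such a node for one vertex of a graph in $\cG_k$. In both models, the series of these graphs is therefore coefficientwise at most $T'(z)\sum_{j\ge m}F_j(T(z),z)$. At $z=\rho(1-1/n)$ this is $O(n^{1/2}u^{-m})$, by Lemma~\ref{lem:analytic} and Proposition~\ref{prop:sing}. So its $n$-th coefficient is $O(\rho^{-n}n^{1/2}u^{-m})$. By \eqref{eq:count}, the probability that $\Gn$ has such a node is $O(n^2u^{-m})$. Take $m=\lceil3\log_un\rceil$.

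For (iii), by \cite[Theorem 1.9]{BBDFGMP}, random graphs converging to $\mathbf W^p$ with $0<p<1$ have independence number $o(n)$ in probability. We apply this to $\Gn$ and to its complement, which converges to $\mathbf W^{1-p}$. Next, $\Graph(\mathbf b_4^p)$ is never a $P_4$, so the density of induced $P_4$'s in $\Gn$ tends to $0$ in probability. By the induced removal lemma \cite{AFKS}, changing $o(n^2)$ adjacencies destroys all of them, which produces a cograph.

Finally, under Condition (C), \cite[Theorem 1.1]{Len} states that the expected number of labeled induced copies of $H$ is asymptotic to $K_Hn^{|H|-\beta(H)}$. The constant $K_H$ is positive when each prime node of $H$ is an induced subgraph of a member of $\cP$. For $\cP=\cP_k$ this holds for every $H\in\cG_k$, and Condition (C) holds by Theorem~\ref{thm:C}.
\end{proof}

\end{document}
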